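\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\hQ}{\hat{\mathbf Q}}
\newcommand{\eps}{\epsilon}

\title{$N=2$ gauge theories on four-manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the one-loop determinants of $N=2$ gauge theories with matter on any compact oriented four-manifold with boundary that carries a Killing vector with isolated zeros, tangent to the boundary and nonzero there. The result covers Dirichlet, Neumann and mixed conditions, any distribution of instanton and anti-instanton points, and any flux. It follows from an index theorem for the transversally elliptic operator $D_{10}$ with local boundary conditions, which we prove. For a hypermultiplet, the boundary condition selects the expansion of the fixed point terms. For a vector multiplet there is also a boundary term, which counts the closed orbits of the Killing vector. We give closed formulas in double Gamma and sine functions, and prove one-loop gluing along every invariant separating hypersurface that avoids the zeros.
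\end{abstract}

\section{Introduction}

Pestun's localization on $S^4$ \cite{Pestun} has been extended to ellipsoids \cite{HH} and, at the one-loop level, to closed four-manifolds carrying a Killing vector $v$ with isolated zeros \cite{FQWZ1,FQWZ2,FGPPR,MR}. In these works the determinant is read off from the equivariant index of a transversally elliptic operator $D_{10}$. The index is a sum of rational functions attached to the zeros of $v$, each expanded in a prescribed direction.

With a boundary, one needs an index theorem that takes the boundary conditions into account. Gava, Narain, Muteeb and Giraldo-Rivera \cite{GNMG} bypassed this on the round hemisphere by solving the zero mode equations in $SO(4)$ harmonics. For the vector multiplet they found the multiplicities $|n|-1$ (Dirichlet) and $|n|+1$ (Neumann), and they glued two hemispheres with a three-dimensional determinant. Formulas for the hemi-ellipsoid were then given in \cite{LT}, and obtained from a gluing formula in \cite{Ded}. See also \cite{BBBMT,GRS,BDVM}, and \cite{BCDJ} for the use of the fixed point formula on $AdS_4$.

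The most general results known to us are those of Closset, del Monte and Ruggeri \cite{CMR}. Starting from localization formulas for closed manifolds, they write Dirichlet wave functions as flux sums of products of local factors. Their main class consists of the toric, negative definite fillings of lens spaces, with instantons at all fixed points. They sketch a more general cutting procedure and leave fillings such as $S^2\times D^2$ to later work.

Here we solve the boundary value problem in general. We assume no second isometry, no simple connectivity, no definiteness and no product structure near the boundary. The boundary may have several components, including Seifert manifolds of any genus. The results are as follows.
\begin{itemize}
\item Theorem \ref{thm:index} gives the index for all the local boundary conditions that occur.
\item Theorems \ref{thm:vec} and \ref{thm:hyp} give the vector and hypermultiplet determinants. The unit shift found in \cite{GNMG} is half the Euler characteristic of the space of boundary orbits. In general the vector multiplet determinant is \emph{not} a product over fixed points.
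\item Theorem \ref{thm:glue} gives the Dirichlet--Dirichlet, Dirichlet--Neumann and Neumann--Neumann gluing rules.
\end{itemize}
These are statements about the one-loop factor around a given abelian saddle. We do not address which saddles contribute, a question that is not settled even for closed manifolds.

The proof combines two known ideas. One is to deform a symbol along a Killing vector \cite{Atiyah}, which we do in the analytic manner of \cite{Witten,TZ,Brav}. The other is to deform a chirality boundary condition through spectral ones \cite{BB1,BB2}. Part (b) of Theorem \ref{thm:index} is a transversally elliptic counterpart, with fixed point terms, of Freed's odd-dimensional index theorem \cite{Freed}.

Section \ref{sec:setup} describes the theory and states the index theorem, which is proved in section \ref{sec:proof}. Sections \ref{sec:vec} and \ref{sec:hyp} treat the two multiplets. Section \ref{sec:wave} gives examples, section \ref{sec:glue} discusses gluing, and section \ref{sec:concl} concludes. Two analytic arguments are placed in the appendices.

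\section{$N=2$ SUSY field theory with a boundary}\label{sec:setup}

\subsection{Backgrounds}

Let $M$ be a compact oriented Riemannian four-manifold with boundary $Y$, possibly empty, and inward unit normal $\nu$. As in \cite{FQWZ1}, a background is specified by two bilinears of the Killing spinor: a real Killing vector $v$ and a real $v$-invariant function $f$. We assume that
\begin{enumerate}
\item[(i)] $v$ has isolated zeros, is tangent to $Y$ and does not vanish on $Y$;
\item[(ii)] $f\neq0$ at the zeros of $v$, and $f=0$ on $Y$.
\end{enumerate}
The last condition says that the two chiral halves of the Killing spinor have equal norm on $Y$. On the round hemisphere $|v|=\sin r$ and $f=\cos r$.

We use the five-dimensional notation of \cite{FQWZ2}. Add a unit vector $e_5$ to $TM$, identify vectors with covectors, and put
\begin{equation}
R=v+fe_5,\qquad \rho=|R|>0,\qquad \cos\omega=f/\rho,\qquad \sin\omega=|v|/\rho .
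\end{equation}
Let $\cH=R^\perp\subset TM\oplus\mathbb Re_5$, and let $\pi$ be the orthogonal projection onto $\cH$. Orient $\cH$ by $\mathrm{vol}_\cH\wedge R/\rho=\mathrm{vol}_M\wedge e_5$. Along the boundary,
\begin{equation}
\cH|_Y=N\oplus\mathbb R\nu\oplus\mathbb Re_5,\qquad N=TY\cap v^\perp .
\end{equation}

At a zero $p$ we have $\cH_p=T_pM$. Choose complex normal coordinates in which $v$ rotates $z_1,z_2$ with \emph{positive} frequencies $\eps_{p,1},\eps_{p,2}$. We attach two signs to $p$:
\begin{itemize}
\item $\sigma_p=\operatorname{sign}f(p)$, which distinguishes instanton from anti-instanton points;
\item $\eta_p=\pm1$, according to whether $(z_1,z_2)$ gives the orientation of $\cH_p$ or the opposite one.
\end{itemize}
The orientation of $\cH_p$ is $\sigma_p$ times that of $M$.

\subsection{Localizing operators}

We expand around an invariant saddle at which the gauge bundle reduces to the maximal torus, with arbitrary flux and holonomy. Each root $\alpha$ gives a Hermitian line bundle $L_\alpha$, with a lift of the flow of $v$ that preserves a connection. On fields with values in $L_\alpha$,
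\begin{equation}
\hQ^2=K+i\alpha(a),\qquad K=-i\mathcal L_v,
\end{equation}
up to an overall constant, where $a$ is the Coulomb parameter. The same holds for the weights $w$ of the matter representation, with masses included in $w(a)$. The closure of the lifted flow is a compact torus, so the fields decompose into eigenspaces of $K$.

As in \cite{Pestun,GNMG}, the one-loop factor is
\begin{equation}\label{eq:Z}
Z=\left(\frac{\det_{\operatorname{coker}D_{10}}\hQ^2}{\det_{\ker D_{10}}\hQ^2}\right)^{1/2}.
\end{equation}
We take this as its definition. It is determined by the formal series
\begin{equation}
\ind D_{10}=\sum_{\lambda\in\mathbb R}\big(\dim\ker D_{10}|_{K=\lambda}-\dim\operatorname{coker}D_{10}|_{K=\lambda}\big)\,q^\lambda .
\end{equation}

For the vector multiplet, $D_{10}$ acts on the gauge field $A$ and a real scalar $\varphi$. Its three rows pair with the fermions $c$, $\bar c$ and $\chi_i$. In an oriented orthonormal frame with $e_4=v/|v|$ they are
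\begin{equation}\label{eq:rows}
\Delta\Lambda-d^\dagger\mathcal L_vA,\qquad d^\dagger A,\qquad F_{jk}+\cos\omega\,F_{i4}-\sin\omega\,\partial_i\varphi,
\end{equation}
up to lower order terms and normalization. Here $\Lambda=\iota_vA+f\varphi$, $F=dA$, and $(ijk)$ is a cyclic permutation of $(123)$. This is the operator of \cite[section 2]{MR}, where $\rho=1$ and $\varphi$ has the opposite sign. On the hemisphere, $\varphi$ is twice the field $\phi_2$ of \cite{GNMG}.

The last entry of \eqref{eq:rows} is the component of $d(A+\varphi e_5)$ along
\[
e_j\wedge e_k+e_i\wedge(\cos\omega\,e_4-\sin\omega\,e_5),
\]
and these three forms span $\Lambda^+\cH$. Write $A+\varphi e_5=\cA+\Lambda R/\rho^2$ with $\cA\in\cH$. After rescaling $\chi$, the last two rows act on $\cA$ with symbol
\begin{equation}\label{eq:symb}
\cA\longmapsto\big(-\langle\pi\xi,\cA\rangle,\ \sqrt2\,(\pi\xi\wedge\cA)^+\big).
\end{equation}
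Let $S^\pm$ be the local spinor bundles of $\cH$. Then \eqref{eq:symb} is Clifford multiplication by $\pi\xi$ from $\cH_{\mathbb C}=S^-\otimes S^+$ to $(\Lambda^0\oplus\Lambda^+\cH)_{\mathbb C}=S^+\otimes S^+$.

For the hypermultiplet, the Killing spinors $\xi_A$ span $S^+$ and the auxiliary spinors $\check\xi_B$ span $S^-$. The leading term of $D_{10}$ is $\check\xi_B\Gamma^\mu\xi_AD_\mu q^A$ \cite{HH,FGPPR}. Its symbol is Clifford multiplication by $\pi\xi$ from $S^+$ to $S^-$.

Both cases belong to the following class. Let $\cS=\cS^+\oplus\cS^-$ be an equivariant Hermitian Clifford module over $\cH$, with
\[
\gamma(h)^\dagger=-\gamma(h),\qquad\gamma(h)^2=-|h|^2,
\]
graded by $\gamma_*=-\gamma_1\gamma_2\gamma_3\gamma_4$ in an oriented frame of $\cH$. Locally $\cS^\pm=S^\pm\otimes W$. We consider odd, invariant, formally self-adjoint operators
\begin{equation}\label{eq:D}
D=\sum_{i=1}^4\gamma(\pi e_i)\nabla_{e_i}+(\text{order zero}),\qquad D^\pm:\cS^\pm\to\cS^\mp .
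\end{equation}
The vector multiplet gives $D^-$ with $W=S^+\otimes L_\alpha$. The hypermultiplet gives $D^+$ with $W=L_w$. Only $\cS$ has to exist globally.

\subsection{Supersymmetric boundary conditions}\label{sec:bc}

On $Y$ define the even self-adjoint involution $\Theta=i\gamma(\nu)\gamma(e_5)$. Let $\tau$ be any invariant self-adjoint involution of $\cS|_Y$ that commutes with Clifford multiplication. We impose
\begin{equation}\label{eq:bc}
\Theta\tau\,s=s\quad\text{on }Y .
\end{equation}
This condition is preserved by $\hQ^2$, so it extends to the $\hQ$-partners of the fields.

For a hypermultiplet take $\tau=+1$ or $\tau=-1$. One of the two complex scalars then vanishes on $Y$. These are the two choices of \cite{GNMG}.

For a vector multiplet take $\tau=\pm\Theta$, acting on the factor $S^+$ of $W$. The element $\gamma(\nu)\gamma(e_5)\in Spin(4)$ is the rotation by $180^\circ$ in the $(\nu,e_5)$ plane, and $\Theta\otimes\Theta$ is minus this rotation. Let $\chi_3$ be the component of $\chi$ that the rotation fixes, and $\chi_\pm$ the other two. Adding a condition on $\Lambda$, we obtain
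\begin{equation}\label{eq:DN}
\begin{array}{llll}
\text{Dirichlet }(\tau=+\Theta):&A|_N=0,&\Lambda=0,&\bar c=\chi_3=0,\\[2pt]
\text{Neumann }(\tau=-\Theta):&A_\nu=\varphi=0,&\nabla_\nu\Lambda=0,&\chi_\pm=0 .
\end{array}
\end{equation}
Since $\Lambda=\iota_vA$ on $Y$, the first line freezes all tangential components of $A$. On the hemisphere these are the conditions used in \cite{GNMG}.

\subsection{Main content of the computation}

Let $\operatorname{ch}W_p$ be the trace of $q^K$ on $W_p$, and put
\begin{equation}
F_p^\pm=\sum_{m,n\ge0}q^{\pm[(m+\frac12)\eps_{p,1}+(n+\frac12)\eps_{p,2}]},\qquad
\cF^\pm=\sum_p\eta_p\,\operatorname{ch}W_p\;F_p^{\pm\sigma_p}.
\end{equation}
The series $F_p^\pm$ are the two expansions of the Atiyah--Bott term at $p$.

Let $D_Y$ be an invariant, formally self-adjoint, first order operator on $\cS^+|_Y$ with symbol $\gamma(\nu)^{-1}\gamma(\pi\xi)$, $\xi\in TY$. This symbol anticommutes with $\Theta$ and commutes with $\tau$. By averaging we arrange that $D_Y$ does the same. Let $D_Y^\tau$ be its restriction from $\{\Theta\tau=1\}$ to $\{\Theta\tau=-1\}$.

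\begin{theorem}\label{thm:index}
On every eigenspace of $K$, the operator $D^+:H^1\to L^2$ with boundary condition \eqref{eq:bc} is Fredholm. Its adjoint is $D^-$ with the same condition. Its index is given as follows.
\begin{enumerate}
\item[(a)] If $\tau=\pm1$, then $\ind(D^+,\tau)=\cF^\pm$.
\item[(b)] For every $\tau$,
\begin{equation}\label{eq:main}
\ind(D^+,\tau)=\tfrac12\big(\cF^++\cF^-\big)+\tfrac12\ind D_Y^\tau .
\end{equation}
\end{enumerate}
The index does not change if one adds invariant terms of order zero, or invariant bundle maps composed with $\mathcal L_v$.
\end{theorem}

\section{Kernel and cokernel analysis}\label{sec:proof}

Fix $\lambda$. A subscript $\lambda$ denotes the eigenspace $K=\lambda$, and constants may depend on $\lambda$. On this eigenspace $\nabla_v$ is bounded, because it differs from $\mathcal L_v$ by a bundle map.

Appendix \ref{app:A} shows that $D$, with condition \eqref{eq:bc}, is self-adjoint with compact resolvent on $L^2_\lambda$ and satisfies
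\begin{equation}\label{eq:ell}
\|s\|_{H^1}\le C\big(\|Ds\|+\|s\|\big).
\end{equation}
This gives the Fredholm property and the adjoint. It also gives the last sentence of the theorem, since the added terms are compact as maps $H^1_\lambda\to L^2_\lambda$.

\subsection{Constant boundary conditions}

Let $\tau=\kappa=\pm1$, so that $\Theta s=\kappa s$ on $Y$. Put
\begin{equation}
u=\pi e_5=e_5-\frac f{\rho^2}R,\qquad \Phi=i\gamma(u),\qquad D_t=D+t\Phi .
\end{equation}
The index of $D_t^+$ does not depend on $t\in\mathbb R$. We have $\Phi^2=|u|^2=|v|^2/\rho^2$, and $u=e_5$ on $Y$. The $TM$ component of $u$ is $-fv/\rho^2$, so
\[
\{D,\Phi\}=2i\,\frac f{\rho^2}\,\nabla_v+(\text{order zero}).
\]
This operator is bounded on $L^2_\lambda$.

Green's formula reads $\langle Ds,s'\rangle-\langle s,Ds'\rangle=-\int_Y\langle\gamma(\nu)s,s'\rangle$. Since $\gamma(\nu)\Phi=\Theta$ on $Y$, it gives
\begin{equation}\label{eq:energy}
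\|D_ts\|^2=\|Ds\|^2+t^2\big\||u|s\big\|^2+t\langle\{D,\Phi\}s,s\rangle+t\int_Y\langle\Theta s,s\rangle .
\end{equation}
Choose $t$ with the sign of $\kappa$. The boundary term is then non-negative, and
\begin{equation}\label{eq:conc}
\|Ds\|^2+t^2\big\||u|s\big\|^2\le\|D_ts\|^2+C|t|\,\|s\|^2 .
\end{equation}
Thus the boundary condition determines the direction of the deformation. Appendix \ref{app:B} deduces from \eqref{eq:ell} and \eqref{eq:conc} that the index is the sum of the indices of flat models at the zeros of $v$.

Near a zero $p$ we have $u=-v/f(p)+O(|z|^2)$, so the model on $\mathbb C^2$ is
\begin{equation}
D_t^{(p)}=\sum_i\gamma_i\partial_i-\frac{it}{f(p)}\,\gamma(v),
\end{equation}
where the frame is now adapted to $(z_1,z_2)$. This is the Dirac operator in constant magnetic fields $2b_j$ in the two planes, with $b_j=-t\eps_{p,j}/f(p)$.

Suppose $\kappa\sigma_p=+1$, so that $b_j<0$. Put $\Sigma_j=i\gamma_{2j-1}\gamma_{2j}$ and $a_j=2\partial_{\bar z_j}+|b_j|z_j$. Then
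\begin{equation}
\big(D_t^{(p)}\big)^2=\sum_{j=1}^2\Big[a_j^\dagger a_j+2|b_j|(1-\Sigma_j)\Big],\qquad
K=-i\partial_v+\tfrac12\sum_j\eps_{p,j}\Sigma_j+K|_{W_p}.
\end{equation}
The spin term in $K$ is fixed by $[\mathcal L_v,\gamma(X)]=\gamma([v,X])$. The zero modes are therefore spanned by
\begin{equation}
z_1^mz_2^n\,\exp\Big(-\tfrac12\sum_j|b_j||z_j|^2\Big)\,s_0,\qquad \Sigma_1s_0=\Sigma_2s_0=s_0 .
\end{equation}
Their character is $\operatorname{ch}W_p\,F_p^+$, and only finitely many have $K=\lambda$. Since $\gamma_*=\eta_p\Sigma_1\Sigma_2$, they all have chirality $\eta_p$.

If $\kappa\sigma_p=-1$, replace $z_j$ by $\bar z_j$ and $\Sigma_j$ by $-\Sigma_j$. The chirality is again $\eta_p$, and the character is $\operatorname{ch}W_p\,F_p^-$. Summing over $p$ proves part (a).

\subsection{General boundary conditions}

The operator $D_Y+\Theta(K-\lambda)/|v|$ is elliptic and self-adjoint on the closed manifold $Y$, and equals $D_Y$ on $L^2_\lambda(Y)$. So $D_Y$ has discrete spectrum there and domain $H^1_\lambda(Y)$. By interpolation, $|D_Y|^{1/2}$ has domain $H^{1/2}_\lambda(Y)$.

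Split the boundary value of $s\in H^1_\lambda(M,\cS^+)$ as $s_>+s_0+s_<$, according to the sign of $D_Y$. The involution $\Theta$ exchanges the positive and negative subspaces. Let $T$ be any convex combination of $1$, $-1$ and $\tau$. It commutes with $D_Y$ and $\Theta$, and $\|T\|\le1$. Define
\begin{equation}
P_T:H^1_\lambda\to L^2_\lambda\oplus H^{1/2}_{\lambda,>}(Y),\qquad P_Ts=\big(D^+s,\ s_>-T\Theta s_<\big).
\end{equation}

We claim that $P_T$ has finite-dimensional kernel and closed range. The second component of $P_T$ is surjective, so it suffices to prove \eqref{eq:ell} when $s_>=T\Theta s_<$. For such $s$,
\[
\langle D_Ys,s\rangle_Y=\big\||D_Y|^{1/2}s_>\big\|^2-\big\||D_Y|^{1/2}s_<\big\|^2\le0 .
\]
Let $r$ now be the distance to $Y$, and identify a collar and its bundles equivariantly with a product. If $s$ is supported in the collar, then in the product norm
\[
\|(\partial_r+D_Y)s\|^2=\|\partial_rs\|^2+\|D_Ys\|^2-\langle D_Ys,s\rangle_Y\ \ge\ \|\partial_rs\|^2+\|D_Ys\|^2 .
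\]
The operator $D^+$ differs from $\gamma(\nu)(\partial_r+D_Y)$ by a first order operator with coefficients $O(r)$ and a bounded operator. Hence \eqref{eq:ell} holds for $s$ supported in a thin collar. It holds for $s$ supported away from $Y$ by appendix \ref{app:A}. A cutoff in $r$ combines the two estimates and proves the claim.

The operators $P_T$ thus form a norm-continuous, connected family of semi-Fredholm operators. They have a common index $k$.

Now let $T$ be one of $1,-1,\tau$. The local condition $\Theta Ts=s$ is equivalent to
\[
s_>=T\Theta s_<\qquad\text{and}\qquad\Theta Ts_0=s_0 .
\]
The second condition has finite codimension, so the coefficient of $q^\lambda$ is
\begin{equation}\label{eq:k}
\ind_\lambda(D^+,T)=k-\dim\big(\ker D_Y\cap\{\Theta T=-1\}\big)_\lambda .
\end{equation}
Averaging \eqref{eq:k} over $T=\pm1$ and using part (a), we see that the coefficient of $q^\lambda$ in $\frac12(\cF^++\cF^-)$ is $k-\frac12\dim(\ker D_Y)_\lambda$. Subtracting this from \eqref{eq:k} with $T=\tau$ leaves $\frac12\ind_\lambda D_Y^\tau$. This proves part (b). \qed

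\section{Vector-multiplet contribution}\label{sec:vec}

\subsection{Reduction to the first order operator}

On an eigenspace of $K$, the term $d^\dagger\mathcal L_vA$ in \eqref{eq:rows} is of first order. Therefore
\[
D_{10}=\begin{pmatrix}\Delta&B\\ B'&D^-\end{pmatrix}+(\text{compact}):\quad(\Lambda,\cA)\in H^2_\lambda\oplus H^1_\lambda\longrightarrow L^2_\lambda\oplus L^2_\lambda,
\]
with boundary conditions \eqref{eq:DN} and with $B,B'$ of first order. Here $B$ is bounded and $B':H^2\to L^2$ is compact, so $D_{10}$ is triangular modulo compact operators. The Dirichlet and Neumann Laplacians are self-adjoint and have index zero. The index for the root $\alpha$ is thus
\begin{equation}\label{eq:Ia}
I_\alpha=\ind(D^-,\tau)=-\ind(D^+,\tau),\qquad W=S^+\otimes L_\alpha .
\end{equation}
If $\mu_{\alpha,p}$ is the eigenvalue of $K$ on the fibre of $L_\alpha$ at $p$, then
\begin{equation}\label{eq:chW}
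\operatorname{ch}W_p=q^{\mu_{\alpha,p}}\big(q^{\theta_p}+q^{-\theta_p}\big),\qquad\theta_p=\tfrac12(\eps_{p,1}+\eta_p\eps_{p,2}).
\end{equation}

\subsection{The boundary term}

For an orthonormal frame $e_1,e_2$ of $N$, the maps $\gamma(\nu)^{-1}\gamma(e_a)$ are anticommuting orthogonal complex structures on the real rank four bundle $\Lambda^0\oplus\Lambda^+\cH$. Acting on the section $1$, they identify this bundle with the Clifford algebra of $N$, and hence with $\Lambda^\bullet N$. The even forms correspond to $\Theta\otimes\Theta=-1$. The symbol of $D_Y$ becomes $\xi_N\wedge-\iota_{\xi_N}$, that of the de Rham operator transverse to $v$.

Let $\cE(Y,L)$ be the index of this operator from even to odd forms, with values in $L$. On each component of $Y$,
\begin{equation}\label{eq:DYE}
\ind D_Y^\tau=-\varsigma\,\cE(Y,L_\alpha),\qquad\varsigma=\begin{cases}+1&\text{Dirichlet},\\-1&\text{Neumann}.\end{cases}
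\end{equation}

Let $C\subset Y$ be a closed orbit of $v$ with minimal period $2\pi/\eps_C$. The spectrum of $K$ on sections of $L|_C$ has the form $\mu_C+\eps_C\mathbb Z$. Put
\[
\delta_C=\sum_{n\in\mathbb Z}q^{\mu_C+n\eps_C}.
\]

\begin{lemma}\label{lem:E}
For connected $Y$ one has $\cE(Y,L)=\sum_Cn_C\,\delta_C$, where one of the following cases holds.
\begin{enumerate}
\item All orbits are closed. Then $Y$ is Seifert fibred over a surface of genus $g$, with $e$ exceptional fibres. Each exceptional fibre has $n_C=1$. One regular fibre appears, with $n_C=2-2g-e$.
\item There are exactly two closed orbits. Each has $n_C=1$.
\item There is no closed orbit. Then $\cE=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The closure of the flow on $Y$ is a torus of rank one, two or three. Rank one gives case 1. In rank two, the orbit space is a circle or an interval \cite{Mostert}. Since $Y$ is oriented, the ends of an interval are circle orbits, which gives case 2. In the remaining situations the torus has rank at least two and acts locally freely, which gives case 3.

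For an invariant section $X$ of $N$, put $\Psi=X\wedge+\iota_X$. Then $\Psi^2=|X|^2$, and $\Psi$ anticommutes with the symbol of $D_Y$. So $\{D_Y,\Psi\}$ has order zero, and $D_Y+t\Psi$ satisfies \eqref{eq:conc} with $X$ in place of $u$. In case 3, projecting a second generator of the torus to $N$ gives a nowhere vanishing $X$. The deformed operator is then invertible for large $t$, and $\cE=0$.

In the other cases take $X=\nabla h$, where $h$ is invariant and has finitely many critical orbits, all closed and transversally nondegenerate. In case 1, pull back a Morse function on the base with local minima at the cone points. In case 2, take a function whose only critical orbits are a minimum and a maximum.

A neighbourhood of a critical orbit $C$ is the mapping torus of a rotation of a normal disc. A section with $K=\lambda$ is determined by its restriction to the disc, on which the return map must act by $e^{2\pi i\lambda/\eps_C}$. On the disc, $D_Y$ is the flat operator $d+d^\dagger$ up to terms $O(|z|)\partial+O(1)$. Appendix \ref{app:B} therefore applies, with rescaling in the two normal directions.

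The model is Witten's oscillator \cite{Witten}. It has one zero mode, a Gaussian whose form degree is the Morse index $m_C$. This mode is invariant under the return rotation: the rotation is trivial at saddle points, and otherwise the mode is an invariant Gaussian times $1$ or the area form. So the mode satisfies the return condition exactly when $\lambda\in\mu_C+\eps_C\mathbb Z$, and $C$ contributes $(-1)^{m_C}\delta_C$.

This proves case 2. In case 1, the flow for one regular period acts on $L$ by a gauge transformation that preserves a connection, hence by a constant. So $\delta_C$ is the same for all regular fibres. Their signs $(-1)^{m_C}$ add up to $2-2g-e$.
\end{proof}

\subsection{The determinant}

For a series $I=\sum m(\lambda)q^\lambda$ define
\[
\Det(I;x)=\prod_{\lambda>0}(\lambda+x)^{m(\lambda)}\prod_{\lambda\le0}(-\lambda-x)^{m(\lambda)},
\]
where each of the two products is regularized by its zeta function. Then $\Det$ turns sums into products. We write $\doteq$ for equality up to a constant phase. Let
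\[
\log\Gamma_p(x)=\partial_s\Big|_{s=0}\sum_{m,n\ge0}(x+m\eps_{p,1}+n\eps_{p,2})^{-s}
\]
be the Barnes double Gamma function, and put $\bar\eps_p=\frac12(\eps_{p,1}+\eps_{p,2})$. The definitions and Euler's reflection formula give
\begin{equation}\label{eq:dict}
\Det(q^\mu F_p^\pm;x)\doteq\frac1{\Gamma_p\big(\bar\eps_p\pm(x+\mu)\big)},\qquad
\Det(\delta_C;x)\doteq2\sin\frac{\pi(x+\mu_C)}{\eps_C}.
\end{equation}

Complex conjugation exchanges $(\alpha,\lambda)$ with $(-\alpha,-\lambda)$. So \eqref{eq:Z} becomes $\prod_{\alpha>0}\Det(-I_\alpha;i\alpha(a))$, where we omit the $a$-independent Cartan factor. Write
\[
x_{\alpha,p}=i\alpha(a)+\mu_{\alpha,p},\qquad x_{\alpha,C}=i\alpha(a)+\mu_{\alpha,C},\qquad
h_p(x)=\frac1{\Gamma_p(\bar\eps_p+x)\,\Gamma_p(\bar\eps_p-x)} .
\]
Inserting \eqref{eq:chW}, \eqref{eq:DYE} and Lemma \ref{lem:E} into \eqref{eq:main} and \eqref{eq:Ia}, we obtain the following.

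\begin{theorem}\label{thm:vec}
Choose Dirichlet or Neumann conditions on each component of $Y$, and let $\varsigma_C$ be the sign \eqref{eq:DYE} of the component containing $C$. Then
\begin{equation}\label{eq:Ivec}
I_\alpha=-\frac12\sum_p\eta_p\,q^{\mu_{\alpha,p}}\big(q^{\theta_p}+q^{-\theta_p}\big)\big(F_p^++F_p^-\big)+\frac12\sum_C\varsigma_C\,n_C\,\delta_{\alpha,C},
\end{equation}
and
\begin{equation}\label{eq:Zvec}
\boxed{\;Z_{\rm vec}\doteq\prod_{\alpha>0}\left[\prod_p\Big(h_p(x_{\alpha,p}+\theta_p)\,h_p(x_{\alpha,p}-\theta_p)\Big)^{\eta_p}\prod_C\Big(2\sin\frac{\pi x_{\alpha,C}}{\eps_C}\Big)^{-\varsigma_Cn_C}\right]^{1/2}.\;}
\end{equation}
\end{theorem}

Since $I_\alpha$ has integer coefficients, the bracket is the square of a meromorphic function. The signs $\varsigma_C$ may also depend on $\alpha$. This covers boundary conditions that break the gauge group to a subgroup of maximal rank.

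\section{Hypermultiplet contribution}\label{sec:hyp}

The hypermultiplet scalars are complex sections of $S^+\otimes L_w$. The square root in \eqref{eq:Z} is accounted for by omitting their conjugates. Put $x_{w,p}=iw(a)+\mu_{w,p}$. Theorem \ref{thm:index}(a) and \eqref{eq:dict} give the following.

\begin{theorem}\label{thm:hyp}
With the boundary condition $\tau=\pm1$,
\begin{equation}\label{eq:Zhyp}
\boxed{\;Z^\pm_{\rm hyp}\doteq\prod_w\prod_p\Gamma_p\big(\bar\eps_p\pm\sigma_p\,x_{w,p}\big)^{\eta_p}.\;}
\end{equation}
\end{theorem}

There is no separate boundary factor. Equation \eqref{eq:k} also gives
\begin{equation}\label{eq:diff}
\cF^+-\cF^-=\ind D_Y^{\tau=1}.
\end{equation}
Hence $Z^+_{\rm hyp}/Z^-_{\rm hyp}$ depends only on the boundary data. It is the determinant associated with the transverse Dirac operator on $Y$, that is, with a three-dimensional chiral multiplet. If $\tau$ differs between components of $Y$, the index is given by \eqref{eq:main}.

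\section{Wave functions}\label{sec:wave}

In the standard picture, a Dirichlet wave function is a sum over the saddles with given boundary data. Each term is the product of a classical factor, the determinants \eqref{eq:Zvec} and \eqref{eq:Zhyp}, and one Nekrasov factor for each zero of $v$ \cite{GNMG,FQWZ1,CMR}. Neumann wave functions also involve a sum and an integral over the boundary data. We now evaluate the determinants in examples with trivial gauge background. We write $x=i\alpha(a)$ or $iw(a)$ and suppress the products over roots and weights.

\subsection{The four-ball}

Let $v$ act linearly with frequencies $\eps_1,\eps_2$, with $\sigma=\eta=+1$ and any invariant metric. Put
\[
P_0=\sum_{m,n\ge0}q^{m\eps_1+n\eps_2},\qquad P_1=q^{\eps_1+\eps_2}P_0,
\]
and let a bar denote $q\to q^{-1}$. Then $(q^\theta+q^{-\theta})F^+=P_0+P_1$. The two coordinate circles give $\cE=P_0-P_1+\bar P_0-\bar P_1$. So \eqref{eq:Ivec} becomes $I^{\rm Dir}=-P_1-\bar P_1$ and $I^{\rm Neu}=-P_0-\bar P_0$, and
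\begin{equation}\label{eq:ball}
Z^{\rm Dir}_{\rm ball}\doteq\frac1{\Gamma_p(\eps_1+\eps_2+x)\,\Gamma_p(\eps_1+\eps_2-x)},\qquad
Z^{\rm Neu}_{\rm ball}\doteq\frac1{\Gamma_p(x)\,\Gamma_p(-x)} .
\end{equation}
This gives the hemi-ellipsoid determinants \cite{LT,Ded} directly from the boundary value problem.

For $\eps_1=\eps_2=1$ and $n\ne0$, the coefficients of $q^n$ in $-I^{\rm Dir}$ and $-I^{\rm Neu}$ are $|n|-1$ and $|n|+1$, as found in \cite{GNMG}. The Neumann coefficient at $n=0$ is $2$, and it supplies the Vandermonde factor. In terms of the Barnes $G$-function, \eqref{eq:ball} is proportional to $G(2+x)G(2-x)$ and $G(x)G(-x)$.

The hypermultiplet factor is proportional to $(2\pi)^{\pm x/2}/G(1\pm x)$. The expression in \cite{GNMG} is its modulus. The dependence on the boundary condition is known in this example \cite{Ded,BDVM}.

\subsection{The cap $S^2\times D^2$}

Let $v$ rotate the sphere with frequency $\eps_1$ and the disc with frequency $\eps_2$. There are two zeros, and $\cE=2\sum_nq^{n\eps_2}$. If $f>0$ in the interior, then $\eta=(+,-)$. The identity
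\[
(q^{\eps_1/2}-q^{-\eps_1/2})(q^{\eps_2/2}-q^{-\eps_2/2})F^\pm=1
\]
reduces \eqref{eq:Ivec} to $I=-1+\varsigma\sum_nq^{n\eps_2}$. Thus
\begin{equation}
Z_{\rm vec}\doteq x\,\Big(2\sin\frac{\pi x}{\eps_2}\Big)^{-\varsigma}.
\end{equation}
For Neumann conditions this is the vector multiplet measure on the two-dimensional hemisphere \cite{HR}, as expected from a twisted reduction on $S^2$. If instead $f$ has opposite signs at the two zeros and $\eta=(+,+)$, then
\begin{equation}
Z_{\rm vec}\doteq h_p(x+\bar\eps_p)\,h_p(x-\bar\eps_p)\,\Big(2\sin\frac{\pi x}{\eps_2}\Big)^{-\varsigma}.
\end{equation}

\subsection{Boundaries of higher genus}

Remove $k$ small balls from a handlebody of genus $g$. Take the circle bundle of degree one on each small sphere, and fill the resulting three-spheres with four-balls. The boundary of this four-manifold is a circle bundle of degree $\pm k$ over a surface of genus $g$.

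Let $v$ rotate the fibres with period $2\pi$, and take $f>0$ in the interior. For a suitable orientation, all $k$ zeros have $\eps_1=\eps_2=1$ and $\eta=+1$. Theorem \ref{thm:vec} gives
\begin{equation}
Z_{\rm vec}\doteq\big(Z_{\rm ball}^{\rm Dir}\big)^k\,(2\sin\pi x)^{\,k-\varsigma(1-g)} .
\end{equation}
The $k=0$ case can be checked independently by choosing $f=0$. On each Fourier mode, $D^-$ is then $d+d^\dagger$ from odd to even forms on the handlebody. Dirichlet and Neumann conditions are the relative and absolute conditions, and Hodge theory gives the index $\varsigma(1-g)$, in agreement with \eqref{eq:Ivec}.

For $k=0$ and $g\neq1$ there are no fixed points, yet the determinant is nontrivial. So no rule for expanding fixed point terms can replace the boundary term in general.

A product over fixed points does hold if $\cH$ has an invariant orthogonal complex structure $J$, compatible with its orientation, with $J\nu=e_5$ on $Y$. Then $S^+$ splits into two lines on which $\Theta=\pm1$ along $Y$, and Theorem \ref{thm:index}(a) applies to each summand. This gives a sufficient condition for local factorizations of the kind used in \cite{CMR}.

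\section{Gluing two wave functions}\label{sec:glue}

Let $X=M_1\cup_YM_2$ be closed, where $Y$ is an invariant hypersurface that contains no zero of $v$. Theorems \ref{thm:vec} and \ref{thm:hyp} apply to $X$ with empty boundary. They show that its determinants depend on $f$ only through the signs $\sigma_p$, so we may take $f=0$ on $Y$. Define
\begin{equation}\label{eq:ZY}
Z_Y=\prod_{\alpha>0}\prod_{C\subset Y}\Big(2\sin\frac{\pi x_{\alpha,C}}{\eps_C}\Big)^{n_C}.
\end{equation}

\begin{theorem}\label{thm:glue}
Around every abelian saddle on $X$,
\begin{equation}
Z_{\rm vec}(X)\doteq Z^{\rm Dir}(M_1)\,Z_Y\,Z^{\rm Dir}(M_2)\doteq Z^{\rm Dir}(M_1)\,Z^{\rm Neu}(M_2)\doteq\frac{Z^{\rm Neu}(M_1)\,Z^{\rm Neu}(M_2)}{Z_Y},
\end{equation}
and
\begin{equation}
Z_{\rm hyp}(X)\doteq Z^+_{\rm hyp}(M_1)\,Z^+_{\rm hyp}(M_2)\doteq Z^-_{\rm hyp}(M_1)\,Z^-_{\rm hyp}(M_2).
\end{equation}
\end{theorem}

\begin{proof}
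The fixed point sums for $M_1$ and $M_2$ add up to those for $X$. By Lemma \ref{lem:E}, $\cE(Y,L_\alpha)$ does not depend on the orientation of $Y$. So \eqref{eq:Ivec} gives
\[
I_\alpha(M_1)+I_\alpha(M_2)=I_\alpha(X)+\tfrac12(\varsigma_1+\varsigma_2)\,\cE(Y,L_\alpha).
\]
For the hypermultiplet, $\cF^\pm(M_1)+\cF^\pm(M_2)=\cF^\pm(X)$. By Theorem \ref{thm:index}(a), both signs give the index on $X$. Now apply $\Det$.
\end{proof}

The normal $\nu$, and with it $\Theta$, changes sign across $Y$. So the hypermultiplet conditions in the theorem fix complementary scalars on the two sides. Fixing the same scalar on both sides requires the chiral multiplet determinant of \eqref{eq:diff} as an extra factor.

The measure \eqref{eq:ZY} has the form of the three-dimensional vector multiplet determinant; see \cite{CKW} for Seifert manifolds. For $Y=S^3$ it is the measure of \cite{GNMG,Ded}. For $Y=L(p,1)$ with holonomy $k$, one has $\eps_C=p\eps_j$ and $\mu_C=k\eps_j$ for $j=1,2$. This reproduces, up to sign, the measure used in \cite{CMR}.

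\section{Conclusions}\label{sec:concl}

We have determined the one-loop determinants of vector multiplets and hypermultiplets, together with their gluing rules, on all backgrounds satisfying (i) and (ii). They depend only on the weights and signs at the zeros of $v$ and on the closed orbits in the boundary. The vector multiplet contributes the square root of the usual product over fixed points, times $Z_Y^{-1/2}$ for Dirichlet conditions or $Z_Y^{1/2}$ for Neumann conditions.

We have not treated Killing vectors that vanish on surfaces, or singular boundary conditions such as Nahm poles. A derivation of the full non-perturbative wave function would also require control of the sum over saddles.

\appendix

\section{The Fredholm property}\label{app:A}

We use the following result \cite[Corollary 7.23]{BB1}. Consider a Dirac type operator on a compact manifold with boundary. Suppose that the bundle splits along the boundary into two subbundles which the tangential symbol interchanges. Then requiring the boundary value to lie in one of them is an elliptic boundary condition. In particular, the domains of the operator and of its adjoint lie in $H^1$, and the elliptic estimate holds.

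For fixed $\lambda$, consider on all sections of $\cS$ the formally self-adjoint operator
\[
\hat D=D+\rho^{-1}\gamma_*(K-\lambda).
\]
Its symbol is $\hat\gamma(\xi)=\gamma(\pi\xi)-i\gamma_*\langle\xi,v\rangle/\rho$. Since $|\pi\xi|^2=|\xi|^2-\langle\xi,v\rangle^2/\rho^2$, we have $\hat\gamma(\xi)^2=-|\xi|^2$. So $\hat D$ is of Dirac type.

On $Y$ we have $\pi v=0$. Therefore $\Theta\tau$ commutes with $\hat\gamma(\xi)$ for every $\xi\in TY$, and it anticommutes with $\hat\gamma(\nu)$. The tangential symbol $\hat\gamma(\nu)^{-1}\hat\gamma(\xi)$ thus interchanges the two eigenbundles of $\Theta\tau$, and \eqref{eq:bc} is elliptic. Since $\hat\gamma(\nu)$ also interchanges them, Green's formula shows that \eqref{eq:bc} is its own adjoint condition.

So $\hat D$ is self-adjoint with compact resolvent. It commutes with the flow, and hence $L^2_\lambda$ is a reducing subspace. On this subspace $\hat D=D$, which proves the statements used in section \ref{sec:proof}.

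\section{Analysis of the low modes}\label{app:B}

Fix $\lambda$ and $\kappa=\operatorname{sign}t$. Near each zero, trivialize $\cS$ by radial parallel transport for an invariant connection. Then
\begin{equation}\label{eq:err}
D_t-D_t^{(p)}=O(|z|)\,\partial+O(1)+|t|\,O(|z|^2).
\end{equation}
Multiply the model zero modes with $K=\lambda$ by fixed radial cutoffs. Let $E_t=E_t^+\oplus E_t^-$ be their span, a space of fixed finite dimension. The modes have width $|t|^{-1/2}$, so \eqref{eq:err} gives
\begin{equation}\label{eq:up}
\|D_ts\|\le C\|s\|\qquad(s\in E_t).
\end{equation}

We claim that there is $c>0$ such that, for large $|t|$ and $s$ in the domain of $D_t$,
\begin{equation}\label{eq:low}
\|D_ts\|^2\ge c\,|t|\,\|s\|^2\qquad(s\perp E_t).
\end{equation}
If not, there is a sequence $|t|\to\infty$ with unit vectors $s_t\perp E_t$ and $\|D_ts_t\|^2=o(|t|)$. By \eqref{eq:ell} and \eqref{eq:conc},
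\[
\|s_t\|_{H^1}^2\le C|t|,\qquad\big\||u|s_t\big\|^2\le C/|t| .
\]
If $v$ has no zeros, the second bound is already a contradiction. Otherwise, $|u|$ is bounded below by a multiple of the distance to the zeros. So the mass of $s_t$ outside the balls of radius $\ell|t|^{-1/2}$ around the zeros is $O(\ell^{-2})$, uniformly in $t$.

The rescaled sections $|t|^{-1}s_t(z/\sqrt{|t|})$ at each zero are bounded in $H^1$ on expanding balls. By Rellich's theorem and the bound on the mass, a subsequence converges to limits $\psi_p$ with $\sum_p\|\psi_p\|^2=1$. Each limit lies in $H^1(\mathbb C^2)$ and satisfies $|z|\psi_p\in L^2$ and $K\psi_p=\lambda\psi_p$. By \eqref{eq:err}, it solves $D^{(p)}_\kappa\psi_p=0$.

So $\psi_p$ is a model zero mode. It is also orthogonal to all such modes, because $s_t\perp E_t$. Hence every $\psi_p$ vanishes, a contradiction. This proves \eqref{eq:low}.

By \eqref{eq:up}, \eqref{eq:low} and the min-max principle, for large $|t|$ the operator $D_t^2$ on $L^2_\lambda(\cS^\pm)$ has exactly $\dim E_t^\pm$ eigenvalues below $c|t|$. The nonzero eigenvalues on $\cS^+$ and $\cS^-$ are paired by $D_t$. Therefore
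\[
\ind_\lambda D_t^+=\dim E_t^+-\dim E_t^-,
\]
which is the sum of the model indices.

\end{document}
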